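# Factorizing deep sparse networks: Logarithmic depth for threshold units, polynomial depth for invertible ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deep network with random sparse weights is a generative model, and a basic question is whether its weights can be computed from its outputs in polynomial time. For threshold networks of width $n$ and degree $d$, known guarantees stop at depth $O(\log_d n)$, which is a constant when $d$ is a power of $n$. Neyshabur and Panigrahy asked whether non-linear networks of larger depth can be reconstructed. We show that they can, for random sparse $\pm1$ weights and uniform inputs. For $d=n^\gamma$ with any $\gamma\in(0,1/2)$, we recover a threshold network of depth $c_\gamma\log n$ exactly from $n^{3/2}$ unlabeled outputs. Logarithmic depth is the limit for any method that uses a fixed polynomial-size family of bounded statistics at inverse-polynomial accuracy. When the threshold is replaced by a steep sigmoid or by the identity, and outputs are given to polynomially many bits, we recover networks of any polynomial depth. The previous guarantee for linear networks required $d\le\tilde O(n^{1/6})$ and depth $\tilde O(\sqrt n/d)$.

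## 1 Introduction

Deep generative models describe data by a chain of linear maps interleaved with coordinatewise non-linearities. When each map is sparse, finding this description from data is a sparse matrix factorization problem with many factors. Threshold networks can simulate Boolean circuits, so the worst case includes breaking pseudorandom generators. This motivates the study of networks with random weights.

Two papers from 2013 give the basic guarantees for width $n$ and degree $d$. Arora, Bhaskara, Ge and Ma [1] learn threshold networks with $d\le n^{1/5}$. They require sparse hidden activations, so that each layer can be decoded from the next. The number of active units grows by a factor of about $d/2$ per layer, which limits the depth to $O(\log_d n)$. Neyshabur and Panigrahy [14] treat linear networks, and reach depth $\tilde O(\sqrt n/d)$ for $n^{o(1)}\le d\le\tilde O(n^{1/6})$.

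There is an obstacle to going deeper in each case. A threshold layer with dense activations is not injective, so it cannot be undone. A linear layer can be undone, but the Gram matrix of a long product is dominated by a few directions. The paper [14] closes with a question: can non-linear networks be reconstructed at depths beyond $O(\log_d n)$? It also asks about other levels of sparsity.

In this paper, we give polynomial-time algorithms for degrees up to $n^{1/2-\epsilon}$, with the following guarantees.

- **Threshold networks.** For $d=n^\gamma$, we recover $\Omega(\log n)$ layers from the output covariance, without decoding any hidden unit (Corollary 1). This order of depth is optimal for methods based on a fixed family of statistics (Proposition 1).
- **Sigmoid networks.** For a sufficiently steep sigmoid and high-precision outputs, we recover all layers at any polynomial depth (Corollary 2).
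- **Linear networks.** We recover all factors of a product of polynomially many sparse matrices (Corollary 3).

All three results reduce to extracting a sparse matrix $X$ from a corrupted copy of $XX^\top$. For threshold networks, we obtain this copy by showing that the covariance follows a linear recursion, up to a small error in operator norm. For linear networks, we discard the singular values and keep only a column space. Its projector is well behaved at every depth.

Let us place these results among related work. Our ensemble has $\pm1$ weights and fixed odd fan-in, and our non-linear networks have uniform inputs. Activations are therefore dense throughout, whereas the models in [1, 14] start from sparse inputs; the paper [1] also allows real weights. Other guarantees for deep models assume sparse codes at each level [3], a hierarchical image model [13], or labeled data [17]. We know of no previous improvement on the depth bounds of [1, 14] for random sparse networks.

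Several of our tools have precedents. Finding columns by common neighborhoods and pruning goes back to [1, 2, 14]; see [10] for cliques of size above $\sqrt n$. Linear recursions for covariances have been studied for dense Gaussian networks of fixed depth [6, 8, 16]. The Markov chain of overlaps is taken from Das et al. [9], who used it to prove statistical-query hardness of supervised learning for dense sign networks of depth $\omega(\log n)$.

**Notation:** For a matrix $A$, we write $\|A\|$ for the operator norm, $\|A\|_{\max}$ for the largest absolute entry, and $A^\circ$ for $A$ with its diagonal set to zero. For a vector $h$, we write $\|h\|$ for the Euclidean norm and set $h_S=\prod_{k\in S}h_k$. The map $\mathrm{rd}$ sends each entry to the nearest point of $\{0,\pm1\}$, with ties going to zero.

## 2 Background

### 2.1 Random sparse layers

A *random layer* is a matrix $X\in\{0,\pm1\}^{n\times n}$ with independent rows $x_1,\dots,x_n$. Each row has exactly $d$ non-zero entries, with uniformly random positions and independent uniform signs. The support $\Gamma_i$ of row $i$ is the set of *parents* of $i$, and the support $S_k$ of column $k$ is the set of *children* of $k$. We set $W=X/\sqrt d$, with rows $w_i$. Note that
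$$\mathbb E[w_iw_i^\top]=I/n,\qquad \mathbb P(B\subseteq\Gamma_i)\le(d/n)^{|B|}\quad\text{for all }B\subseteq[n].$$

A network consists of independent random layers $X_1,\dots,X_L$, numbered from the output. We fix $\epsilon\in(0,1/2)$ and $a\ge1$, and assume throughout that $d$ and $L$ are known and satisfy
$$d\text{ is odd},\qquad \log^{C_0}n\le d\le n^{1/2-\epsilon},\qquad L\le n^a. \tag{1}$$
Here $C_0$ is a sufficiently large universal constant.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $n^{-A}$, for every fixed $A$ and all $n\ge n_0(A,a,\epsilon)$. We write $\xi\prec\xi'$, or $\xi=O_\prec(\xi')$, if $|\xi|\le\xi'\log^Cn$ w.o.p. The exponent $C$ is universal and independent of $C_0$. For matrices, $O_\prec$ refers to the operator norm. All such bounds are uniform, so we may intersect polynomially many of them.

### 2.2 Three models

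In a *threshold network*, the input $h^L$ is uniform on $\{\pm1\}^n$, and
$$h^{\ell-1}=\mathrm{sign}(X_\ell h^\ell),\qquad \ell=L,\dots,1. \tag{2}$$
There are no ties, since $d$ is odd. We observe independent copies of $h^0$, but not the inputs. A *sigmoid network* is defined in the same way with $t\mapsto\tanh(\lambda t)$ in place of the sign. In a *linear network*, we observe the integer matrix $Y=X_1\cdots X_L$.

In each model, hidden units can be permuted and negated without changing the observations. We therefore say that $\hat X_1,\dots,\hat X_{L'}$ *recover* the first $L'$ layers if
$$\hat X_\ell=\Pi_{\ell-1}^\top X_\ell\Pi_\ell\qquad\text{for all }\ell\le L',$$
where the $\Pi_\ell$ are signed permutation matrices and $\Pi_0=I$.

## 3 Main results

We first give a condition under which one layer can be extracted. We then state two structural results that allow us to verify this condition deep inside a network.

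### 3.1 Extracting a layer under an admissibility condition

Set $s=d/\log^2n$.

**Definition 1 (Admissibility).** A matrix $M\in\{0,\pm1\}^{n\times n}$ is *admissible* for $X$ if, for each $i$, there are at most $s$ indices $j\ne i$ with
$$|\Gamma_i\cap\Gamma_j|\le1\quad\text{and}\quad M_{ij}\ne(XX^\top)_{ij}.$$

Let $p=\lceil1/\epsilon\rceil$. The procedure $\mathrm{Columns}(M)$ performs the following steps for each tuple $(i_1,\dots,i_p)$ of distinct indices.

1. Let $A=\{j:M_{i_1j}\cdots M_{i_pj}\ne0\}$. Set $u_j=M_{i_1j}$ for $j\in A$, and $u_j=0$ otherwise.
2. Call a pair $(j,j')\in A^2$ *bad* if $M_{jj'}\ne u_ju_{j'}$. Discard the tuple unless $|A|\ge0.8d$ and there are at most $d^2/\log^{3/2}n$ bad pairs.
3. Record the vector $\mathrm{rd}(Mu/d)$.

It returns the distinct recorded vectors, modulo sign, as the columns of a matrix. The first two steps find initial points for the objective $u^\top Mu$, and the third takes one projected power step. The running time is $n^{O(1/\epsilon)}$. The procedure is *equivariant*: replacing $M$ by $\Pi^\top M\Pi$ multiplies the returned vectors by $\Pi^\top$, up to sign.

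**Theorem 1.** *W.o.p., a random layer $X$ has the following property. For every admissible $M$, the procedure $\mathrm{Columns}(M)$ returns exactly the $n$ columns of $X$, up to order and signs.*

The proof is in Section 5.1. The errors in $M$ may depend arbitrarily on $X$.

### 3.2 Linearization of threshold layers

For the model (2), let $T_\ell=\mathbb E[h^\ell(h^\ell)^\top\mid X_1,\dots,X_L]$, and define
$$\beta=d\left[2^{-(d-1)}\binom{d-1}{(d-1)/2}\right]^2,\qquad \eta=\frac1d+\frac1{n^{1/4}}.$$
Since $\beta\to2/\pi$, we may assume that $1/2\le\beta\le3/4$.

**Theorem 2.** *W.o.p., we have $\|T_\ell\|\le\log^3n$ for all $\ell$. Moreover, for $1\le\ell\le L$,*
$$T_{\ell-1}=\beta W_\ell T_\ell W_\ell^\top+(1-\beta)I+E_\ell,\qquad \|E_\ell\|\prec\eta. \tag{3}$$

The proof is in Section 5.2. The entries that reveal a layer have size about $1/d$. An error of operator norm $\eta$ can spoil $O(d^2\eta^2)$ of them in each row, and this is much smaller than $s$ under condition (1).

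### 3.3 Projectors of linear layers

Let $m=\lfloor n/\log^{C_1}n\rfloor$ and $\mu=m/n$. The universal constant $C_1$ is chosen before $C_0$, and the exponents hidden in $\prec$ do not depend on it.

**Definition 2 (Flatness).** An orthogonal projector $P$ of rank $m$ is *flat* if $\mu/2\le P_{kk}\le2\mu$ for all $k$, and $\|P^\circ\|_{\max}\le\mu^2$.

**Theorem 3.** *Let $Q$ be any fixed orthogonal projector of rank $m$. Let $X$ be a random layer, and let $P$ be the orthogonal projector onto the range of $XQ$. Then w.o.p.:*

*(a) $P$ is flat.*

*(b) If $Q$ is flat, then $\mathrm{rd}(2dP/\mu)$ is admissible for $X$.*

The proof is in Section 5.3. Part (a) places no condition on $Q$ beyond its rank, so errors do not accumulate with depth.

## 4 Concrete results for specific models

### 4.1 Threshold networks

Let $\hat T$ be the empirical second moment matrix of $N=\lceil n^{3/2}\rceil$ outputs. Suppose that $\hat X_1,\dots,\hat X_\ell$ have been computed, where $\ell\ge0$. Put $\hat B_t=d^{-t/2}\hat X_1\cdots\hat X_t$, with $\hat B_0=I$, and define
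$$\hat\Theta_\ell=(1-\beta)\sum_{t<\ell}\beta^t\hat B_t\hat B_t^\top+\beta^\ell\hat B_\ell\hat B_\ell^\top,\qquad \hat Z_\ell=\frac{d}{\beta^{\ell+1}}\,\hat B_\ell^\top(\hat T-\hat\Theta_\ell)\hat B_\ell. \tag{4}$$
The next estimate is $\hat X_{\ell+1}=\mathrm{Columns}(\mathrm{rd}(\hat Z_\ell))$. In words, we subtract the covariance explained by the known layers, and pass the residual back through their transposes.

**Corollary 1.** *Let $\zeta=\max\{1/d,\ d/\sqrt n\}$. W.o.p., this polynomial-time algorithm recovers the first*
$$\min\Big\{L,\ 1+\Big\lfloor\tfrac1{36}\log_2(1/\zeta)\Big\rfloor\Big\}$$
*layers of a threshold network. In particular, if $d=n^\gamma$ and $L\le\frac1{36}\min\{\gamma,\frac12-\gamma\}\log_2n$, it recovers the whole network.*

The proof is in Section 6.1. For comparison, the depth in [1] is $O(1/\gamma)$, with $\gamma\le1/5$.

The algorithm only needs each second moment to accuracy $n^{-5/4}$. The next result limits all methods of this kind. Let $\nu^{(\ell)}$ be the output law of the truncated network $X_1,\dots,X_\ell$ with uniform input, so that $\nu^{(L)}$ is the true output law.

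**Proposition 1.** *For every fixed $\phi:\{\pm1\}^n\to[-1,1]$, every $1\le\ell\le L$ and all large $n$,*
$$\mathbb E\Big(\int\phi\,d\nu^{(L)}-\int\phi\,d\nu^{(\ell)}\Big)^2\le n\,(0.8)^\ell+e^{-\log^3n}.$$

The proof is in Section 6.2. To interpret this bound, fix $n^b$ statistics before the network is drawn, and let $\ell=\lceil C_b\log n\rceil<L$ for a large constant $C_b$. By Chebyshev's inequality, with probability at least $1-1/n$, all their expectations are within $n^{-b}$ of numbers that are independent of $X_{\ell+1}$. Knowing them to accuracy $n^{-b}$ therefore does not suffice to recover that layer. This does not rule out adaptively chosen statistics or other uses of the samples.

### 4.2 Sigmoid networks

**Corollary 2.** *Let $\lambda$ be a known integer with $\log(4d)\le\lambda\le n^a$. There is a polynomial-time algorithm that w.o.p. recovers all $L$ layers of a sigmoid network from $\lceil n^{3/2}\rceil$ outputs. It suffices to know each coordinate to $O(L(\lambda d+n\log n))$ bits.*

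The proof is in Section 6.3. The signs of these outputs are exactly the outputs of the threshold network. The additional depth comes from the remaining bits, which allow each layer to be inverted.

### 4.3 Linear networks

**Corollary 3.** *Given $Y=X_1\cdots X_L$, a polynomial-time algorithm w.o.p. recovers all $L$ factors.*

The proof is in Section 6.4. After transposition, our ensemble is that of [14], except that we require the $d$ sampled positions to be distinct. Corollary 3 extends the degree from $\tilde O(n^{1/6})$ to $n^{1/2-\epsilon}$, and the depth from $\tilde O(\sqrt n/d)$ to any polynomial. We use the exact matrix $Y$, whose entries have $O(L\log d)$ bits, whereas [14] assumes inverse-polynomial precision after normalization.

## 5 Proofs of general theorems

We use four standard facts.

**(F1)** A sum of independent Bernoulli variables with mean at most $s/6$ exceeds $s$ with probability at most $2^{-s}$.

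**(F2)** If $Z$ is a vector-valued polynomial of degree at most $j$ in independent uniform signs, then
$$(\mathbb E\|Z\|^{2q})^{1/q}\le(2q)^j\,\mathbb E\|Z\|^2\qquad\text{for all }q\ge1.$$
This is hypercontractivity [15, Chapter 9], applied coordinatewise together with Minkowski's inequality. For $j\le2$, it gives $\|Z\|\prec(\mathbb E\|Z\|^2)^{1/2}$.

**(F3)** Let $z_i$ be independent vectors of dimension at most $n$, with $\|z_i\|^2\le R$ and $\Sigma=\sum_i\mathbb E z_iz_i^\top$. By the matrix Bernstein inequality [18], w.o.p.
$$\Big\|\sum_iz_iz_i^\top-\Sigma\Big\|\le\sqrt{R\|\Sigma\|}\log n+R\log^2n.$$
If $\|z_i\|^2\le R$ holds only w.o.p., truncation gives the same conclusion with the right side doubled. For this, the number of vectors, their norms and $1/R$ must be polynomially bounded, as they are below.

**(F4)** For a square matrix $D$ and a uniformly random index set $J$, we have $D^\circ=4\,\mathbb E_J[D_{J,J^c}]$, where the block is padded with zeros. Suppose that $\|D_{J,J^c}\|\prec\xi$ for each fixed $J$, with $\|D\|$ and $1/\xi$ polynomially bounded. By Markov's inequality, the fraction of sets $J$ violating this bound is w.o.p. below any prescribed negative power of $n$. Hence $\|D^\circ\|\prec\xi$.

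We also need the following properties of a random layer, which are proved in Appendix A.

**Lemma 1.** *(a) For any fixed matrix $A$ and $i\ne j$,*
$$|x_i^\top Ax_j|\prec\|A\|_{\max}+\frac d{\sqrt n}\|A\|.$$
*If $A$ has zero diagonal, the same bound holds for $i=j$.*

*(b) We have $|S_k|=d+O_\prec(\sqrt d)$, and w.o.p. $\|W\|\le4$.*

*(c) W.o.p., $X$ is invertible.*

### 5.1 Proof of Theorem 1

The following three events hold w.o.p.

- **(E1)** We have $0.9d\le|S_k|\le1.1d$ for all $k$, and $|\Gamma_i\cap\Gamma_j|\le\log n$ for all $i\ne j$.
- **(E2)** For all $i$ and $k$, at most $s$ indices $j\in S_k\setminus\{i\}$ have a parent other than $k$ in common with $i$.
- **(E3)** For a $p$-tuple, call a parent *shared* if it belongs to at least two of its members. For every tuple, at most $s$ indices outside it have an unshared parent of each member among their own parents.

The event (E1) follows from Lemma 1(b) and the bound $\mathbb P(|\Gamma_i\cap\Gamma_j|\ge b)\le(d^2/n)^b\le n^{-2\epsilon b}$. For (E2), condition on row $i$. Each other index qualifies independently with probability at most $d(d/n)^2$, so the mean count is at most $dn^{-2\epsilon}\le s/6$. For (E3), condition on the rows of the tuple. Each other index qualifies independently with probability at most $d^p(d/n)^p\le n^{-2}$. In both cases, we conclude by (F1).

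Assume these events, and let $M$ be admissible. By (E2), for all $i$ and $k$,
$$M_{ij}=X_{ik}X_{jk}\quad\text{for all but }3s\text{ indices }j\in S_k. \tag{5}$$
Now consider any tuple. Apart from its members and the $ps$ exceptions allowed in their rows, each element of $A$ has a common parent with every member. By (E3),
$$\text{all but }(p+2)s\text{ elements of }A\text{ are children of a shared parent}. \tag{6}$$

**Every column is found:** Fix $k$. By (E2), we can greedily choose a tuple in $S_k$ whose only shared parent is $k$. By (5) and (6), the vector $u$ agrees with $X_{i_1k}X_{\cdot k}$ outside $O(ps)$ coordinates. Thus $|A|\ge0.8d$ and there are $O(psd)$ bad pairs, so the tuple is kept. Another application of (5) gives
$$(Mu)_i=X_{i_1k}X_{ik}|S_k|+o(d)\qquad\text{for every }i.$$
The recorded vector is therefore $\pm X_{\cdot k}$. By (E2), different columns have different supports.

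**Nothing else is recorded:** Consider a tuple that is kept. By (E1), it has at most $p^2\log n$ shared parents. By (6), one of them, say $k$, satisfies $|A\cap S_k|\ge d/(2p^2\log n)$.

By (5), each $j\in A\setminus S_k$ is the first element of at least $d/(3p^2\log n)$ bad pairs. Consequently
$$|A\setminus S_k|\le3p^2d/\sqrt{\log n}=o(d).$$
Next let $A_\pm=\{j\in A\cap S_k:u_j=\pm X_{jk}\}$. All but $3s|S_k|$ pairs in $A_+\times A_-$ are bad, so one of these two sets has size $o(d)$. By (5), we obtain $(Mu)_i=\pm X_{ik}|A|+o(d)$ for every $i$, with one common sign. Since $|A|\ge0.8d$, the recorded vector is $\pm X_{\cdot k}$. ∎

### 5.2 Proof of Theorem 2

For a row $x$, the Fourier expansion of majority [15, Chapter 5] reads
$$f_x(h):=\mathrm{sign}\langle x,h\rangle=\sum_{j\le d,\ j\text{ odd}}b_j\sum_{|S|=j}x_Sh_S.$$
The weights $\omega_j=\binom djb_j^2$ sum to one, and $b_1=\sqrt{\beta/d}$. Let $r_x(h)=f_x(h)-b_1\langle x,h\rangle$ be the non-linear part.

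Two sign vectors have *overlap* $\rho=\langle h,h'\rangle/n$. The quantity $\kappa_j(\rho)=\binom nj^{-1}\sum_{|S|=j}h_Sh'_S$ depends only on $\rho$. Orthogonality of the monomials $x_S$ gives
$$\mathbb E_x[f_x(h)f_x(h')]=K(\rho):=\sum_j\omega_j\kappa_j(\rho),\qquad \mathbb E_x[r_x(h)r_x(h')]=K(\rho)-\beta\rho. \tag{7}$$
Set $\rho_0=\log^2n/\sqrt n$. The following estimates are proved in Appendix B.

**Lemma 2.** *For overlaps $\rho,\rho'\in[-\rho_0,\rho_0]$ and $j\le d$,*
$$|\kappa_j(\rho)|\le n^{-j/4},\qquad |K(\rho)-\beta\rho|\le125\rho_0^3,\qquad |K(\rho)-K(\rho')|\le0.8|\rho-\rho'|.$$

**Overlaps stay small:** Pass two vectors with overlap $\rho$ through a random layer. Their new overlap is an average of $n$ independent signs with mean $K(\rho)$. If $|\rho|\le\rho_0$, then $|K(\rho)|\le0.8\rho_0$. By Hoeffding's inequality, the new overlap leaves $[-\rho_0,\rho_0]$ with probability at most $2e^{-\log^4n/50}$. Thus the overlap of two independent inputs stays in this interval at every layer, except with probability
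$$\delta:=2(L+1)e^{-\log^4n/50}. \tag{8}$$

Call a law $\nu$ on $\{\pm1\}^n$ *spread* if two independent draws have $|\rho|>\rho_0$ with probability at most $e^{-\log^3n}$. By Markov's inequality, w.o.p. the conditional law of every $h^\ell$ given the weights is spread.

The main step is to show that the non-linear parts are nearly orthogonal to any fixed family of bounded functions.

**Lemma 3.** *Let $\nu$ be spread. Let $\Psi$ be a fixed vector of at most $n$ functions with values in $[-1,1]$, and suppose that $\|\mathbb E_\nu\Psi\Psi^\top\|\le\tau$, where $\tau\ge1$. For at most $n$ independent rows $x_i$, the matrix with rows $\mathbb E_\nu[r_{x_i}\Psi]$ has norm $O_\prec(\eta\sqrt\tau)$.*

We prove this lemma in Section 5.2.1.

**Induction over layers:** We have $T_L=I$. Condition on the layers beyond $\ell$, and suppose that the law $\nu$ of $h^\ell$ is spread and that $T=T_\ell$ has norm at most $\log^3n$. Write $W=W_\ell$ and $T'=T_{\ell-1}$, and define
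$$F_{ik}=\mathbb E_\nu[r_{x_i}h_k],\qquad D_{ij}=\mathbb E_\nu[r_{x_i}f_{x_j}].$$
Expanding $T'_{ij}=\mathbb E_\nu[f_{x_i}f_{x_j}]$ gives the identity
$$T'=\beta WTW^\top+\sqrt\beta\,WF^\top+D. \tag{9}$$

Lemma 3 with $\Psi(h)=h$ yields $\|F\|\prec\eta$. Next fix $J\subseteq[n]$ and condition on the rows in $J^c$. The second moment matrix of $\Psi=(f_{x_j})_{j\in J^c}$ is a principal submatrix of $T'$. Hence Lemma 3 gives $\|D_{J,J^c}\|\prec\eta\|T'\|^{1/2}$, and (F4) gives the same bound for $\|D^\circ\|$.

Both $T$ and $T'$ have unit diagonal, and Lemma 1(a) shows that $w_i^\top Tw_i=1+O_\prec(1/d)$. The diagonal of (9) therefore gives $D_{ii}=1-\beta+O_\prec(\eta)$. Altogether,
$$\|T'-\beta WTW^\top-(1-\beta)I\|\prec\eta\|T'\|^{1/2}. \tag{10}$$

Finally, apply (F3) to the vectors $T^{1/2}w_i$, with $R=2$ and $\Sigma=T$. It shows that $\|WTW^\top\|\le1.1\log^3n$ w.o.p. Since $\beta\le3/4$, inequality (10) implies
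$$\|T'\|\le0.825\log^3n+1+o(1)\|T'\|^{1/2}.$$
Thus $\|T'\|\le\log^3n$, which closes the induction. Substituting this bound into (10) proves (3). ∎

#### 5.2.1 Proof of Lemma 3

Let $\xi=\mathbb E_\nu[r_x\Psi]$ for one random row $x$ with support $\Gamma$. Since $n\rho_0^3\prec n^{-1/2}$, by (F3) it suffices to prove
$$\|\mathbb E_x\xi\xi^\top\|\le126\tau\rho_0^3\qquad\text{and}\qquad\|\xi\|\prec\sqrt\tau/d. \tag{11}$$
Below, $h$ and $h'$ are independent draws from $\nu$, with overlap $\rho$.

For a unit vector $v$, put $\psi=\langle v,\Psi\rangle$. By (7) and Cauchy–Schwarz,
$$\mathbb E_x\langle v,\xi\rangle^2=\mathbb E\big[(K(\rho)-\beta\rho)\psi(h)\psi(h')\big]\le\tau\big(\mathbb E(K(\rho)-\beta\rho)^2\big)^{1/2}.$$
We always have $|K(\rho)-\beta\rho|\le1$, so Lemma 2 and spreadness give the first bound in (11).

For the second, decompose $\xi=\sum_{j\ge3}\xi_j$, where
$$\xi_j=b_j\sum_{|S|=j}x_S\,\mathbb E_\nu[h_S\Psi].$$

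**High degrees:** By orthogonality and Lemma 2,
$$\mathbb E_x\Big\|\sum_{j>\log n}\xi_j\Big\|^2=\sum_{j>\log n}\omega_j\,\mathbb E\big[\kappa_j(\rho)\langle\Psi(h),\Psi(h')\rangle\big]\le n\big(n^{-(\log n)/4}+e^{-\log^3n}\big).$$
By Markov's inequality, this part of $\xi$ has norm at most $1/d$ w.o.p.

**Low degrees:** Fix $3\le j\le\log n$. For $|S|=j$, let $a_S=\|\mathbb E_\nu[h_S\Psi]\|^2$, and set $\Lambda=2d\tau\log^2n$. We claim that
$$(d/n)^{j-|B|}\sum_{S\supseteq B}a_S\le\Lambda\qquad\text{whenever }|B|\le j. \tag{12}$$
If $|B|=j$, this follows from $a_B\le\tau$. Otherwise, let $u=j-|B|\ge1$. Summing over all ordered $u$-tuples only adds non-negative terms, so
$$\sum_{S\supseteq B}a_S\le\sum_{k_1,\dots,k_u}\big\|\mathbb E_\nu[h_Bh_{k_1}\cdots h_{k_u}\Psi]\big\|^2=\mathbb E\big[h_Bh'_B\,(n\rho)^u\langle\Psi(h),\Psi(h')\rangle\big].$$
We have $\mathbb E\langle\Psi(h),\Psi(h')\rangle^2=\|\mathbb E_\nu\Psi\Psi^\top\|_F^2\le n\tau$, and $d\rho_0\le1$. Hence the left side of (12) is at most
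$$(d\rho_0)^u\sqrt{n\tau}+d^un\,e^{-\log^3n}\le d\sqrt\tau\log^2n+1\le\Lambda.$$

We now use a standard moment argument for upper tails (see [11]). Let $V=\sum_{S\subseteq\Gamma}a_S$. For an integer $q\ge1$,
$$\mathbb EV^q\le\sum_{S^1,\dots,S^q}a_{S^1}\cdots a_{S^q}\,(d/n)^{|S^1\cup\dots\cup S^q|}.$$
Sum over $S^q$, then $S^{q-1}$, and so on. At each step, classify the set by its intersection $B$ with the union of the preceding sets. There are at most $(qj)^j$ choices of $B$, so (12) gives $\mathbb EV^q\le((qj)^j\Lambda)^q$.

Conditionally on $\Gamma$, the vector $\xi_j$ is a polynomial of degree $j$ in the signs, with second moment $b_j^2V$. Also $b_j^2\le\binom dj^{-1}\le(j/d)^j$. With $q=\lceil\log^2n\rceil$, fact (F2) yields
$$(\mathbb E\|\xi_j\|^{2q})^{1/q}\le\Big(\frac{2q^2j^2}{d}\Big)^j\Lambda\le\Big(\frac{3\log^6n}{d}\Big)^j\Lambda.$$
By Markov's inequality, $\|\xi_j\|^2$ exceeds $e$ times this bound with probability at most $e^{-q}$. The sum over $j\ge3$ is geometric, and it gives $\|\xi\|\prec d^{-3/2}\sqrt\Lambda\prec\sqrt\tau/d$. ∎

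### 5.3 Proof of Theorem 3

Write $Q=UU^\top$, where $U$ has $m$ orthonormal columns. Let $z_i=U^\top w_i$ and $\Sigma=\sum_iz_iz_i^\top$, so that $\mathbb E\Sigma=I$. By Hoeffding's inequality for sampling without replacement and Lemma 1(a),
$$\|z_i\|^2=\frac1d\sum_{k\in\Gamma_i}Q_{kk}+\frac1d\,x_i^\top Q^\circ x_i=\mu+O_\prec(d^{-1/2}).$$
This equals $(1+o(1))\mu$ when $C_0$ is large compared with $C_1$. By (F3), we have $\|\Sigma-I\|\prec\sqrt\mu$, which is $o(1)$ for large $C_1$. Thus $P$ has rank $m$, with $P_{ij}=z_i^\top\Sigma^{-1}z_j$ and $P_{ii}=(1+o(1))\mu$.

Fix $i\ne j$, and leave out these two rows by setting
$$\Sigma'=\Sigma-z_iz_i^\top-z_jz_j^\top,\qquad R=U(\Sigma')^{-1}U^\top.$$
The matrix $R$ is independent of $x_i$ and $x_j$, and $\|(\Sigma')^{-1}-I\|\prec\sqrt\mu$. The $2\times2$ matrix $\Omega=[z_i,z_j]^\top(\Sigma')^{-1}[z_i,z_j]$ has norm $O(\mu)$. By the Woodbury identity, the corresponding block of $P$ equals $I-(I+\Omega)^{-1}$. Therefore
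$$dP_{ij}=\frac{d\,\Omega_{12}}{\det(I+\Omega)}=(1+o(1))\,x_i^\top Rx_j. \tag{13}$$
Since $\|R\|\le2$, Lemma 1(a) gives $|P_{ij}|\prec1/d$. This proves (a) for large $C_0$.

Now suppose that $Q$ is flat. For all $k$ and $l$,
$$|R_{kl}-Q_{kl}|\le\|(\Sigma')^{-1}-I\|\sqrt{Q_{kk}Q_{ll}}\prec\mu^{3/2}.$$
Thus $R_{kk}\ge0.4\mu$ and $\|R^\circ\|_{\max}\prec\mu^{3/2}$. By Lemma 1(a),
$$x_i^\top Rx_j=\sum_kX_{ik}X_{jk}R_{kk}+O_\prec(\mu^{3/2}+n^{-\epsilon}).$$
For large $C_1$, the error is $o(\mu)$. Together with (13), this shows that $\mathrm{rd}(2dP_{ij}/\mu)=(XX^\top)_{ij}$ whenever $|\Gamma_i\cap\Gamma_j|\le1$, which proves (b). ∎

## 6 Proofs of corollaries

### 6.1 Proof of Corollary 1

Define $B_t$, $\Theta_\ell$ and $Z_\ell$ as in (4), using the true layers. If the first $\ell$ layers have been recovered, then $\hat B_t=B_t\Pi_t$ for $t\le\ell$, and so $\hat Z_\ell=\Pi_\ell^\top Z_\ell\Pi_\ell$. By equivariance and Theorem 1, it suffices to show that $\mathrm{rd}(Z_\ell)$ is w.o.p. admissible for $X=X_{\ell+1}$ whenever
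$$0\le\ell<L,\qquad 2^{18\ell}\le\zeta^{-1/2}. \tag{14}$$
Note that $\zeta\le\log^{-C_0}n$, $\eta\le2\zeta$ and $d^2\eta^2\le4d\zeta$. Set
$$G=G_\ell=B_\ell^\top B_\ell,\qquad \Delta=(XT_{\ell+1}X^\top)^\circ.$$
We compare $Z_\ell$ successively with $G\Delta G$, with $\Delta$, and with $XX^\top$.

**Controlling the linearization error:** By Theorem 2 and (F3), we have $\|\hat T-T_0\|\prec n^{-1/4}$. Iterating (3) and using $\|B_t\|\le4^t$ gives
$$\hat T-\Theta_\ell=\beta^\ell B_\ell(T_\ell-I)B_\ell^\top+O_\prec(16^\ell\eta).$$
The off-diagonal part of (3) gives $T_\ell-I=(\beta/d)\Delta+O_\prec(\eta)$. Since $\beta\ge1/2$, we obtain
$$Z_\ell=G\Delta G+E,\qquad\|E\|\prec2^{9\ell}d\eta. \tag{15}$$
In each row of $E$, the number of entries exceeding $1/4$ in absolute value is at most
$$16\|E\|^2\prec2^{18\ell}d\zeta\le d\sqrt\zeta.$$
For large $C_0$, this number is w.o.p. at most $s$.

**Entries of $G$:** Condition on $G_{t-1}$ and on the support of $X_t$. The $(k,l)$ entry of $G_t=W_t^\top G_{t-1}W_t$ is then a quadratic polynomial in the signs. Its mean is $d^{-1}\sum_{i\in S_k}(G_{t-1})_{ii}$ if $k=l$, and zero otherwise. Its variance is at most $2|S_k|\|G_{t-1}\|^2/d^2$. By (F2) and Lemma 1(b),
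$$\|G_t-I\|_{\max}\le1.1\|G_{t-1}-I\|_{\max}+O_\prec(16^t/\sqrt d).$$
Starting from $G_0=I$, we find that $H=G-I$ satisfies
$$\|H\|_{\max}\prec16^\ell/\sqrt d,\qquad \|H\|\le16^\ell,\qquad\|G\|\le16^\ell. \tag{16}$$

**Removing $G$:** Although $G$ is not close to the identity in operator norm, it is independent of $\Delta$. We exploit this through the following lemma.

**Lemma 4.** *Let $A$ be a fixed symmetric matrix with zero diagonal, and let $\Pi$ be a uniformly random signed permutation matrix. For fixed vectors $u$ and $v$,*
$$|u^\top\Pi A\Pi^\top v|\prec\|u\|\Big(\|v\|_\infty\|A\|_{\max}+\frac{\|v\|\,\|A\|}{\sqrt n}\Big).$$

The proof is in Appendix C. By Lemma 1 and Theorem 2, we have $\|\Delta\|_{\max}\prec1$ and $\|\Delta\|\prec d$. Since $\Pi X$ has the same law as $X$, the matrix $\Pi\Delta\Pi^\top$ has the same law as $\Delta$.

Now $G\Delta G-\Delta=G\Delta H+H\Delta$. Every entry of either term has the form $u^\top\Delta v$, where $v$ is a column of $H$ and $u$ is a column of $G$ or of $I$. Lemma 4, together with (14) and (16), therefore yields
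$$\|G\Delta G-\Delta\|_{\max}\prec2^{8\ell}\Big(\frac1{\sqrt d}+\frac d{\sqrt n}\Big)\prec\zeta^{1/4}. \tag{17}$$

**Entries of $\Delta$:** By (3) and Lemma 1(a), we have $\|T_{\ell+1}^\circ\|_{\max}\prec\eta$; this is trivial when $\ell+1=L$. Since $T_{\ell+1}$ is independent of $X$, Lemma 1(a) gives, for $i\ne j$,
$$\Delta_{ij}=(XX^\top)_{ij}+x_i^\top T_{\ell+1}^\circ x_j=(XX^\top)_{ij}+O_\prec(\zeta). \tag{18}$$

For large $C_0$, the errors in (17) and (18) are $o(1)$. By (15), all but $s$ off-diagonal entries in each row of $Z_\ell$ are within $1/4+o(1)$ of those of $XX^\top$. Hence $\mathrm{rd}(Z_\ell)$ is admissible. ∎

### 6.2 Proof of Proposition 1

Feed two vectors with overlap $\rho$ into the layers $X_\ell,\dots,X_1$, and let $y,y'$ be the outputs. By symmetry, the expectation $\Phi(\rho)=\mathbb E[\phi(y)\phi(y')]$ over these layers depends only on $\rho$. Moreover, given the output overlap, the pair $(y,y')$ is uniform among all pairs with that overlap.

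Start two overlap chains at $\rho,\rho'\in[-\rho_0,\rho_0]$. At each layer, couple the $n$ signs of mean $K(\rho)$ monotonically with those of mean $K(\rho')$. The expected distance after the step is $|K(\rho)-K(\rho')|$. By Lemma 2, the distance contracts by a factor $0.8$ in expectation while both chains remain in the interval.

Distinct overlaps differ by at least $2/n$. Using (8), the two output overlaps therefore differ with probability at most $n\rho_0(0.8)^\ell+2\delta$. It follows that
$$|\Phi(\rho)-\Phi(\rho')|\le2n\rho_0(0.8)^\ell+4\delta.$$

Expanding the square in the proposition gives $\mathbb E\Phi(\rho_1)-2\mathbb E\Phi(\rho_2)+\mathbb E\Phi(\rho_3)$. Here $\rho_1$ is the overlap of two draws of $h^\ell$, $\rho_2$ is the overlap of one such draw with a uniform vector, and $\rho_3$ is the overlap of two uniform vectors. Each lies in $[-\rho_0,\rho_0]$ except with probability $\delta$. The total is at most $4n\rho_0(0.8)^\ell+O(\delta)$, which implies the claim. ∎

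### 6.3 Proof of Corollary 2

Let $\tilde h^\ell$ and $h^\ell$ be the activations of the sigmoid and threshold networks, with the same weights and input. We claim that
$$\|\tilde h^\ell-h^\ell\|_\infty\le1/(2d)\qquad\text{for all }\ell.$$
This holds at the input. If it holds at layer $\ell$, then each entry of $X_\ell\tilde h^\ell$ is within $1/2$ of the corresponding entry of $X_\ell h^\ell$, which is an odd integer. It thus has the same sign and magnitude at least $1/2$. Since $1-\tanh(\lambda/2)\le2e^{-\lambda}\le1/(2d)$, the claim holds at layer $\ell-1$.

Consequently, the signs of the $N$ copies of $\tilde h^\ell$ are samples from the threshold network $X_{\ell+1},\dots,X_L$. By Corollary 1 and a union bound, w.o.p. the first stage of algorithm (4), applied to these signs, recovers $X_{\ell+1}$ for every $\ell<L$.

Suppose that we know $\Pi_\ell^\top\tilde h^\ell$ for each sample. By equivariance, we obtain $\hat X_{\ell+1}=\Pi_\ell^\top X_{\ell+1}\Pi_{\ell+1}$, which is invertible by Lemma 1(c). Since $\tanh$ is odd,
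$$\lambda^{-1}\hat X_{\ell+1}^{-1}\,\mathrm{artanh}(\Pi_\ell^\top\tilde h^\ell)=\Pi_{\ell+1}^\top\tilde h^{\ell+1},$$
and we can continue to the next layer.

It remains to bound the precision. Pre-activations lie in $[-d,d]$, and $\tanh(\lambda t)$ has derivative at least $e^{-2\lambda(d+1)}$ on $[-d-1,d+1]$. The determinant of each layer is a non-zero integer, so Cramer's rule and Hadamard's inequality give $\|X_\ell^{-1}\|\le nd^{n/2}$. Each inversion therefore loses $O(\lambda d+n\log n)$ bits. Only the signs of the activations enter the estimates, so the stated precision suffices. ∎

### 6.4 Proof of Corollary 3

Let $Y_\ell=X_{\ell+1}\cdots X_L$, with $Y_L=I$. Let $P_\ell$ project onto the span of the first $m$ columns of $Y_\ell$. Then $P_\ell$ projects onto the range of $X_{\ell+1}P_{\ell+1}$, and $P_{\ell+1}$ is independent of $X_{\ell+1}$.

By Theorem 3(a), w.o.p. $P_\ell$ is flat for all $\ell\le L-1$. By Theorem 3(b), the matrix $\mathrm{rd}(2dP_\ell/\mu)$ is then admissible for $X_{\ell+1}$ for all $\ell\le L-2$.

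Given $\Pi_\ell^\top Y_\ell$, we compute $\Pi_\ell^\top P_\ell\Pi_\ell$, rescale and round it, and apply $\mathrm{Columns}$. By Theorem 1, this returns $\hat X_{\ell+1}=\Pi_\ell^\top X_{\ell+1}\Pi_{\ell+1}$. By Lemma 1(c), we can form
$$\hat X_{\ell+1}^{-1}\Pi_\ell^\top Y_\ell=\Pi_{\ell+1}^\top Y_{\ell+1}.$$
After $L-1$ steps, the remaining matrix is $\Pi_{L-1}^\top X_L$, which is the last factor. Each $Y_\ell$ has integer entries bounded by $d^L$, so exact rational arithmetic takes polynomial time. ∎

## 7 Discussion

We have shown that random sparse networks can be reconstructed well beyond the depth at which their activations become dense. For threshold units of degree $n^\gamma$ with $\gamma<1/2$, the depth reachable from a fixed polynomial-size family of statistics is $\Theta(\log n)$. For linear and steep sigmoid units, every polynomial depth is reachable from sufficiently precise outputs.

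Several questions remain open. We have not ruled out every efficient algorithm for threshold networks of depth $\omega(\log n)$. For $d=n^{o(1)}$, Corollary 1 reaches only depth of order $\log d$. Finally, our methods rely on discrete weights to remove each layer exactly, and real weights would require control of errors across layers.

## Appendix A: Proof of Lemma 1

**Part (a):** A row has the law of $\sum_{t\le d}\sigma_te_{k_t}$, with independent uniform signs and indices, conditioned on the indices being distinct. This event has probability at least $1/2$, so it suffices to treat the unconditioned sums. For such a sum $x$ of at most $d$ terms and a fixed $v$, Bernstein's inequality gives
$$|\langle x,v\rangle|\prec\|v\|_\infty+\sqrt{d/n}\,\|v\|.$$
Applying this to the rows of $A$ gives $\|Ax_j\|_\infty\prec\|A\|_{\max}+\sqrt{d/n}\,\|A\|$. By (F2), we also have $\|Ax_j\|\prec\sqrt d\,\|A\|$. A second application, with $x=x_i$ and $v=Ax_j$, proves the bilinear bound.

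If $A$ has zero diagonal, then $x^\top Ax=4\,\mathbb E_J[(x^J)^\top Ax^{J^c}]$, where $x^J=\sum_{t\in J}\sigma_te_{k_t}$ and $J\subseteq[d]$ is uniform. The bilinear bound applies for each fixed $J$, and we average as in (F4).

**Part (b):** The variable $|S_k|$ is binomial with mean $d$, which gives the first claim. For the second, we use a result of Bandeira and van Handel [4, Corollary 3.12]. Consider a symmetric $n'\times n'$ matrix whose entries on and above the diagonal are independent, symmetrically distributed and bounded by one. If the variances in each row sum to at most $\sigma^2$, its norm exceeds $3\sigma+t$ with probability at most $n'e^{-ct^2}$.

Condition on the support of $X$, and apply this to the symmetric dilation of $X$ with $\sigma^2=1.1d$ and $t=0.8\sqrt d$.

**Part (c):** Basak and Rudelson [5] prove the following. A matrix with independent entries, each a uniform sign with probability $\alpha\ge C\log n/n$ and zero otherwise, is singular with probability at most $e^{-c\alpha n}$. We reduce to this result by a Fourier comparison in the style of [12].

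Let $x'$ be a row of that model with $\alpha=d/(8n)$, and fix $v\in\mathbb Z^n$. We use Maclaurin's inequality, then $1-|\cos t|\ge(1-\cos2t)/4$, and then $e^{-2u}\le1-u$ on $[0,1/2]$. This gives
$$\begin{aligned}
\mathbb E e^{\mathrm i\theta\langle x,v\rangle}
&\le\Big(\frac1n\sum_k|\cos\theta v_k|\Big)^d
\le\prod_ke^{-2\alpha(1-\cos2\theta v_k)}\\
&\le\prod_k\big(1-\alpha(1-\cos2\theta v_k)\big)=\mathbb E e^{2\mathrm i\theta\langle x',v\rangle}.
\end{aligned}$$
Averaging over $\theta\in[0,2\pi]$ shows that $\mathbb P(\langle x,v\rangle=0)\le\mathbb P(\langle x',v\rangle=0)$.

The determinant is the inner product of any row with its integer vector of cofactors. Replacing the rows of $X$ one at a time by copies of $x'$ can therefore only increase the probability of singularity. Hence $\mathbb P(\det X=0)\le e^{-cd/8}$. ∎

## Appendix B: Proof of Lemma 2

Let $v\in\{\pm1\}^{n'}$ have mean $\rho$, where $n'\in\{n-1,n\}$ and $|\rho|\le2\rho_0$. Write $e_j(v)=\sum_{|S|=j}v_S$ and $\kappa_j=e_j(v)/\binom{n'}j$. The identity $e_1e_i=(i+1)e_{i+1}+(n'-i+1)e_{i-1}$ becomes
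$$n'\rho\,\kappa_i=(n'-i)\kappa_{i+1}+i\kappa_{i-1}.$$
For $1\le i<j\le d$, it follows that $|\kappa_{i+1}|\le2|\rho||\kappa_i|+(2j/n')|\kappa_{i-1}|$. Since $\kappa_0=1$ and $\kappa_1=\rho$, induction gives
$$|\kappa_j|\le\big(2|\rho|+\sqrt{2j/n'}\big)^j\le\big(4\rho_0+2\sqrt{j/n}\big)^j\le n^{-j/4}. \tag{19}$$
The last step uses $d\le n^{1/2-\epsilon}$. This proves the first claim.

For $j=3,5$, the third expression in (19) is at most $125\rho_0^3$. For $j\ge7$, the last one is at most $\rho_0^3$. Since the weights $\omega_j$ sum to one, the second claim follows.

For the third claim, change one coordinate of $v\in\{\pm1\}^n$ from $-1$ to $1$, and let $v'$ consist of the other coordinates. The mean increases by $2/n$, and $e_j$ increases by $2e_{j-1}(v')$. The slope of $\kappa_j$ between adjacent overlaps is therefore $j\,e_{j-1}(v')/\binom{n-1}{j-1}$. By (19), its absolute value is at most $jn^{-(j-1)/4}\le3/\sqrt n$ for $j\ge3$. Thus $K$ has Lipschitz constant at most $\beta+3/\sqrt n\le0.8$. ∎

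## Appendix C: Proof of Lemma 4

Write
$$u^\top\Pi A\Pi^\top v=\sum_{k\ne l}\sigma_k\sigma_l\,u_kv_l\,A_{\pi(k)\pi(l)},$$
with independent signs $\sigma_k$ and a uniform permutation $\pi$. Conditionally on $\pi$, fact (F2) bounds this by
$$O_\prec\Big(\big(\textstyle\sum_ku_k^2V_k\big)^{1/2}\Big),\qquad V_k=\sum_{l\ne k}v_l^2A_{\pi(k)\pi(l)}^2.$$

Chatterjee [7, Proposition 1.1] shows that a sum $V=\sum_la_{l\pi(l)}$, with a uniform permutation and entries in $[0,b]$, satisfies
$$\mathbb P(|V-\mathbb EV|\ge t)\le2\exp\Big(-\frac{t^2}{4b\,\mathbb EV+2bt}\Big).$$
In particular $V\prec b+\mathbb EV$. Given $\pi(k)$, the variable $V_k$ is such a sum, with $b=\|v\|_\infty^2\|A\|_{\max}^2$ and mean at most $\|v\|^2\|A\|^2/(n-1)$. A union bound over $k$ completes the proof. ∎
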